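\documentclass[12pt]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sn}{\mathbb{S}^{n-1}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cof}{\operatorname{cof}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\osc}{\operatorname{osc}}

\begin{document}

\title{\textbf{Optimal regularity for $\det D^2u=f(u)$ in three and higher dimensions}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $f$ be measurable and bounded between positive constants. Mooney and Sen proved that convex solutions of $\det D^2u=f(u)$ in the plane are $C^{1,1}$. For solutions with constant boundary values, we prove the same in three dimensions, and in every dimension when $f$ has one-sided limits. The second case includes the two-phase problem. The level sets are real analytic, as Mooney and Sen conjectured in the plane. For arbitrary $f$ and $n$, these conclusions hold near the minimum and away from a closed null set of levels. The proofs use weighted and quantitative forms of the monotonicity formula of Jin--Mooney--Sen--Tu--Xiong.
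\end{abstract}

\section{Introduction}

Fix $n\ge2$ and $0<\lambda\le\Lambda$, and let $f$ be a Borel function with values in $[\lambda,\Lambda]$. On a bounded convex domain $\Omega\subset\R^n$, we consider convex Alexandrov solutions $u\in C(\overline\Omega)$ of
\begin{equation}\label{eq:main}
\det D^2u=f(u)\ \text{ in }\Omega,\qquad u=1\ \text{ on }\partial\Omega,\qquad \min u=u(0)=0.
\end{equation}
We write $K_s=\{u<s\}$, and call a constant universal if it depends only on $n,\lambda,\Lambda$. After a change of variables in $SL(n)$, we may and do assume that $B_c\subset\Omega\subset B_C$ with $c,C$ universal.

\begin{Theorem}\label{thm:main}
Let $u$ solve \eqref{eq:main}. Suppose that $n\le3$, or that $f$ has one-sided limits at every point of $(0,1)$. Then $u\in C^{1,1}_{\rm loc}(\Omega)$, and $\partial K_s$ is a uniformly convex real analytic hypersurface for every $s\in(0,1)$. If $n\le3$, then also
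\[
\|D^2u\|_{L^\infty(K_{1/2})}\le C(\lambda,\Lambda).
\]
\end{Theorem}

This is optimal, since $u\notin C^2$ when $f$ jumps. For a general right-hand side with values in $[\lambda,\Lambda]$, solutions with constant boundary values are strictly convex, $C^{1,\alpha}$ and $W^{2,1+\varepsilon}$ in the interior \cite{C90,C91,DFS,Sch}. Wang \cite{Wang} showed that $C^{1,1}$ regularity can fail even when the right-hand side is continuous.

Mooney--Sen \cite{MS} discovered that the structure $f(u)$ restores $C^{1,1}$ regularity when $n=2$. In that dimension the equation describes rotating waves of the semigeostrophic system. They also showed that the level sets are smooth and asymptotic to ellipses at the minimum, and they conjectured that the level sets are analytic. Their proof uses the dimension twice. At the minimum it relies on a monotone quantity for convex curves. At positive levels it relies on the partial Legendre transform, which makes the blow-up equation linear.

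Jin--Mooney--Sen--Tu--Xiong \cite{JMSTX} extended the monotone quantity to all dimensions and applied it to entire solutions and to the obstacle problem $\det D^2v=v^q$. They did not treat regularity for rough $f$. To our knowledge, for $n\ge3$ this question was open even for continuous $f$, and for $f$ taking two values. The latter is the two-phase counterpart of the obstacle problem studied by Savin \cite{S05} and Huang--Tang--Wang \cite{HTW}.

The next theorem has no restriction on $n$ or $f$. We say that $f$ has \emph{one-sided means} at $s$ if $r^{-1}\int_s^{s+r}f$ has a limit as $r\to0^+$ and a limit as $r\to0^-$.

\begin{Theorem}\label{thm:general}
There are universal constants $s_0,\gamma,C>0$ such that every solution of \eqref{eq:main} has the following properties.
\begin{enumerate}
\item[(i)] $C^{-1}I\le D^2u\le CI$ in $K_{s_0}$. Moreover, there are an ellipsoid $E$ centered at $0$ and numbers $r(s)>0$ such that
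\[
(1-Cs^\gamma)\,r(s)E\subset K_s\subset(1+Cs^\gamma)\,r(s)E\qquad\text{for }0<s<s_0.
\]
\item[(ii)] There is a relatively closed set $\Sigma\subset[s_0,1)$ such that $u$ is locally $C^{1,1}$ outside $u^{-1}(\Sigma)$, and $\partial K_s$ is uniformly convex and real analytic for $s\in(0,1)\setminus\Sigma$. No point at which $f$ has one-sided means belongs to $\Sigma$. In particular, $|\Sigma|=0$.
\end{enumerate}
\end{Theorem}

One case is left open: we do not know whether $\Sigma$ is always empty when $n\ge4$ and $f$ is merely measurable.

At positive levels, blow-up leads to an equation whose right-hand side depends on one variable. Write $x=(y,z)\in\R^{n-1}\times\R$. For measurable $\varphi$ with values in $[\lambda,\Lambda]$, a \emph{$\varphi$-profile} is a function
\begin{equation}\label{eq:profile}
P(y,z)=\tfrac12(y+zb)\cdot A(y+zb)+\frac{\Phi(z)}{\det A}+\ell(x),\qquad \Phi(z)=\int_0^z(z-t)\varphi(t)\ud t,
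\end{equation}
where $A$ is positive definite, $b\in\R^{n-1}$, and $\ell$ is affine. It satisfies $\det D^2P=\varphi(z)$.

\begin{Theorem}\label{thm:liouville}
Let $W$ be a convex solution of $\det D^2W=\varphi(z)$ in $\R^n$, with $\lambda\le\varphi\le\Lambda$. Suppose that $n\le3$, or that $z^{-1}\int_0^z\varphi$ has limits as $z\to+\infty$ and as $z\to-\infty$. Then $W$ is a $\varphi$-profile.
\end{Theorem}

The planar case is contained in \cite[Theorem~1.4]{MS}, which extends a theorem of Jin--Xiong \cite{JX}. The periodic case follows from Caffarelli--Li \cite{CL} and Li--Lu \cite{LL}.

We use the monotonicity formula of \cite{JMSTX} with a weight in the gradient variable.

\begin{Theorem}\label{thm:mono}
Let $v$ be strictly convex and $C^1$, with $\min v=v(0)=0$. Set $K_s=\{v<s\}$, and assume that $K_{\bar s}$ is compactly contained in the domain of $v$. Let $f$ and $G$ be Borel functions bounded between positive constants, with $G$ positively homogeneous of degree zero. Suppose that
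\begin{equation}\label{eq:weighted}
\int_{Dv(E)}G=\int_Ef(v)\qquad\text{for all Borel sets }E\subset K_{\bar s}.
\end{equation}
Put $V(s)=|K_s|$ and $M(s)=\int_{K_s}f(v)$. Then
\[
Q(s)=M(s)\Bigl(\frac{\mathrm d}{\mathrm ds}V(s)^{1/n}\Bigr)^n
\]
is continuous and nonincreasing on $(0,\bar s)$. If $Q$ is constant, then the sets $K_s$ are dilates of one another about the origin.
\end{Theorem}

For $G=1$ this is \cite[Theorem~1.2]{JMSTX}, and our proof follows theirs. In that case they also prove that if $Q$ is constant, then $Q=|B_1|^2$ and the $K_s$ are ellipsoids.

The formula enters in two places. At a jump of $f$, we apply it to the Legendre transform of a blow-up, so that the jump becomes the weight $G$. This produces a homogeneous blow-up, as the monotonicity formula of Collins--Tong \cite{CT} does in optimal transport. At the minimum, we show that the dissipation of $Q$ controls $|B_1|^2-Q$. This gives a power rate and keeps the eccentricity of $K_s$ bounded. The three-dimensional case needs two further facts: an energy estimate shows that the singular set of a blow-up contains no continuum, and a maximum principle then removes it.

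Theorem~\ref{thm:mono} is proved in Section~\ref{sec:mono}. Section~\ref{sec:flat} treats right-hand sides that are rough in one variable and proves Theorem~\ref{thm:liouville}. Section~\ref{sec:levels} applies these results at positive levels. Section~\ref{sec:min} treats the minimum and completes the proofs of Theorems~\ref{thm:main} and~\ref{thm:general}.

\section{Proof of the weighted monotonicity formula}\label{sec:mono}

Let $v$ be as in Theorem~\ref{thm:mono}. Denote by $h(\cdot,s)$ the support function of $K_s$ on $\Sn$, and by $X(\theta,s)$ the point of $\partial K_s$ with outer normal $\theta$. Then $h$ is concave in $s$, the function $w=h_s$ is positive and continuous, and $Dv(X)=\theta/w$. If $S_{K_s}$ is the surface-area measure, then $V\in C^1$ and $V'=\int w\ud S_{K_s}$.

For almost every $s$ we have $\mathrm dS_{K_s}=\rho(\theta,s)\ud\theta$ for a density $\rho$. Indeed, $D^2v>0$ almost everywhere. Hence, for almost every $s$, almost every point of $\partial K_s$ lies on the boundary of a ball of some integer radius $j$ containing $K_s$. For fixed $j$, the map $X(\cdot,s)$ is $j$-Lipschitz on the normals at such points, so it preserves null sets there.

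We use the following consequence of the Brunn--Minkowski inequality, which holds for any convex function with compactly contained sublevel sets \cite[Lemma~2.1]{JMSTX}. The function $R=V^{1/n}$ is concave, and
\begin{equation}\label{eq:BM}
nR^{n-1}R''\le\int_{\Sn}h_{ss}\,\rho\ud\theta\qquad\text{in the sense of distributions},
\end{equation}
where $h_{ss}$ is the pointwise second derivative.

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:mono}}]
Apply \eqref{eq:weighted} to $E=\{X(\theta,s):\theta\in\Theta,\ s_1<s<s_2\}$, where $\Theta\subset\Sn$ is Borel. Polar coordinates and the coarea formula give
\[
\frac1n\int_\Theta G\,\bigl(w(\theta,s_2)^{-n}-w(\theta,s_1)^{-n}\bigr)\ud\theta=\int_{s_1}^{s_2}f(s)\int_\Theta w\rho\ud\theta\ud s .
\]
Thus $w(\theta,\cdot)$ is locally absolutely continuous for almost every $\theta$, and
\begin{equation}\label{eq:support}
G\,h_{ss}=-f\rho\,w^{n+2}\quad\text{a.e.},\qquad nM=\int_{\Sn}Gw^{-n}\ud\theta,\qquad M'=fV'.
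\end{equation}
Define
\[
\pi=\frac{Gw^{-n}}{nM},\qquad g=\frac{nM\rho\,w^{n+1}}{GV'},\qquad \mathcal I(s)=\int_{\Sn}(g-1)^2\pi\ud\theta .
\]
Both $\pi$ and $g\pi$ have integral one. Therefore \eqref{eq:support} yields
\begin{equation}\label{eq:pi}
\frac n{V'}\int_{\Sn}h_{ss}\rho\ud\theta=-\frac{M'}M(1+\mathcal I),\qquad \pi_s=\frac{M'}M(g-1)\pi .
\end{equation}
Since $R'$ is positive, continuous and monotone, $(\log Q)'=M'/M+nR''/R'$ as measures. By \eqref{eq:BM} and \eqref{eq:pi},
\begin{equation}\label{eq:dissipation}
(\log Q)'\le-\frac{M'}M\,\mathcal I\le0 .
\end{equation}
If $Q$ is constant, then $g=1$ almost everywhere, so $\pi$ is independent of $s$. Hence $w=M(s)^{-1/n}w_0(\theta)$. As $h(\theta,0^+)=0$, each $h(\cdot,s)$ is a multiple of $w_0$.
\end{proof}

\section{Right-hand sides that are rough in one variable}\label{sec:flat}

This section concerns convex solutions of
\begin{equation}\label{eq:F}
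\det D^2W=F(y,z),\qquad \lambda\le F\le\Lambda,\qquad |F(y,z)-F(y',z)|\le L|y-y'|^\alpha,
\end{equation}
where $F$ is Borel and $0<\alpha<1$. We call the $y$-directions horizontal.

\subsection{Solutions close to a profile}

A profile \eqref{eq:profile} is \emph{$N$-bounded} if $N^{-1}I\le A\le NI$ and $|b|\le N$. In this subsection, constants depend on $n,\lambda,\Lambda,\alpha,N$. We follow Savin's method for small perturbations \cite{S07}.

\begin{Lemma}\label{lem:step}
There are $\mu,\delta,\varepsilon_1\in(0,1)$ with the following property. Let $P$ be an $N$-bounded $\varphi$-profile, and suppose that
\[
\det D^2W=F,\qquad |W-P|\le\varepsilon\le\varepsilon_1,\qquad |F-\varphi(z)|\le\delta\varepsilon\qquad\text{in }B_1 .
\]
Then there is a $\varphi$-profile $P'$ with $|A'-A|+|b'-b|\le C\varepsilon$ and $|W-P'|\le\varepsilon\mu^{2+\alpha}$ in $B_\mu$.
\end{Lemma}

\begin{proof}
It suffices to find $P'$ such that
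\begin{equation}\label{eq:goal}
|W-P'|\le C\varepsilon(|x|^3+\delta+\varepsilon^c)\qquad\text{in }B_c.
\end{equation}
The substitution $y\mapsto A^{1/2}(y+zb)$ and a fixed dilation preserve the class of profiles and change the constants by bounded factors. After subtracting $\ell$, we may thus take $P=\frac12|y|^2+\Phi(z)$.

Solve the equation with right-hand side $\varphi$ in $B_{3/4}$, with the boundary values of $W$. Comparison with $(1\pm C\delta\varepsilon)W$ shows that the solution differs from $W$ by at most $C\delta\varepsilon$. By the stability of Alexandrov solutions, we can then smooth $\varphi$ and the boundary values at an arbitrarily small cost. So by \cite{CNS} we may assume that $W$ and $\varphi$ are smooth, that $\det D^2W=\varphi$ in $B_{3/4}$, and that $\omega=(W-P)/\varepsilon$ satisfies $|\omega|\le2$. The arithmetic-geometric mean inequality gives
\[
\mathcal L\omega\ge0,\qquad \mathcal L=\Delta_y+\varphi^{-1}\partial_{zz}.
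\]

\emph{Step 1: a modulus of continuity.} Let $B_r(x_1)\subset B_{3/4}$ with $r\ge C_0\sqrt\varepsilon$, where $C_0$ is large. We claim that
\begin{equation}\label{eq:osc}
\osc_{B_{r/8}(x_1)}\omega\le(1-c)\,m,\qquad m=\osc_{B_r(x_1)}\omega .
\end{equation}
Add a constant so that $0\le\omega\le m$ in $B_r(x_1)$. We may assume that $\omega(x_2)<m/4$ for some $x_2\in B_{r/8}(x_1)$. Put $a=16m/r^2$. For $\xi\in B_{r/8}(x_2)$, the minimum of $\omega+a|x-\xi|^2$ over $\overline{B_r(x_1)}$ is less than $m/2$. It is therefore attained in $B_{r/2}(x_1)\cap\{\omega<m/2\}$.

At a minimum point, $D^2\omega\ge-2aI$. Since $\varepsilon a$ is small, the identity $\det(D^2P+\varepsilon D^2\omega)=\det D^2P$ gives $D^2\omega\le CaI$ there. The area formula for $\xi=x+D\omega/(2a)$ now yields
\[
|B_{r/2}(x_1)\cap\{\omega<m/2\}|\ge cr^n .
\]
The weak Harnack inequality \cite[Theorem~9.22]{GT} for $m-\omega$ proves \eqref{eq:osc}. By iteration, there is $\beta\in(0,1)$ such that
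\[
|\omega(x)-\omega(x')|\le C(|x-x'|^2+\varepsilon)^{\beta}\qquad\text{in }\overline{B_{1/2}} .
\]

\emph{Step 2: linearization.} Let $\mathcal L\psi=0$ in $B_{1/2}$, with $\psi=\omega$ on the boundary. The equation has the divergence form $\psi_{zz}+\operatorname{div}_y(\varphi D_y\psi)=0$, and all horizontal derivatives of $\psi$ solve it. The Caccioppoli and De Giorgi estimates bound $D_y^k\psi$. The equation then bounds $\partial_z^2D_y^k\psi$, and interpolation in $z$ bounds $\partial_zD_y^k\psi$. Thus
\begin{equation}\label{eq:linear}
|\partial_z^jD_y^k\psi|\le C_kd^{-j-k}\quad\text{in }B_{1/2-d},\qquad j\le2 .
\end{equation}
For $\bar x\in\partial B_{1/2}$, the concave function $(\frac12-2x\cdot\bar x+\varepsilon)^\beta$ equals $(|x-\bar x|^2+\varepsilon)^\beta$ on $\partial B_{1/2}$. Using it as a barrier, we get $|\omega-\psi|\le C(d+\varepsilon)^\beta$ on $\partial B_{1/2-d}$.

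Take $d=\varepsilon^{1/8}$. By \eqref{eq:linear}, $\det D^2(P+\varepsilon\psi)=\varphi+O(\varepsilon^{3/2})$ in $B_{1/2-d}$. So the convex functions $P+\varepsilon\psi\pm C\varepsilon^{3/2}|x|^2$ are a subsolution and a supersolution there. It follows that $|\omega-\psi|\le C\varepsilon^c$ in $B_{1/4}$.

\emph{Step 3: the new profile.} Integrating the equation twice in $z$ and using \eqref{eq:linear}, we find
\[
\psi=\ell'(x)+\tfrac12y\cdot Hy+z\,e\cdot y-(\tr H)\Phi(z)+O(|x|^3),
\]
where $\ell'$ is affine, $H=D_y^2\psi(0)$ and $e=D_y\psi_z(0)$. The profile with $A'=I+\varepsilon H$, $b'=\varepsilon e$ and affine part $\varepsilon\ell'$ satisfies \eqref{eq:goal}.
\end{proof}

\begin{Proposition}\label{prop:flat}
There is $\varepsilon_0>0$ with the following property. Let $W$ solve \eqref{eq:F} in $B_1$, let $P$ be an $N$-bounded $\varphi$-profile, and suppose that
\[
L+\sup_{B_1}|F-\varphi|+\sup_{B_1}|W-P|\le\varepsilon\le\varepsilon_0 .
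\]
Then $C^{-1}I\le D^2W\le CI$ in $B_{1/2}$, and $\|D_y^2W-A\|_{C^\alpha(B_{1/2})}\le C\varepsilon$.
\end{Proposition}

\begin{proof}
Fix $x_0=(y_0,z_0)\in B_{1/2}$. Replacing $\varphi$ by $F(y_0,\cdot)$ changes $P$ by $O(\varepsilon)$. Moreover, $|F-F(y_0,\cdot)|\le\varepsilon r^\alpha$ in $B_r(x_0)$.

Quadratic rescaling about $x_0$ maps profiles to profiles with the same $A$ and $b$. We can therefore apply Lemma~\ref{lem:step}, with $2N$ in place of $N$, at the radii $\mu^k/4$. The flatness at the $k$th step is $C\delta^{-1}\varepsilon\mu^{k\alpha}$, so the changes in the coefficients are summable. In the limit we obtain a profile $P_{x_0}$, with matrix $A_{x_0}=A+O(\varepsilon)$, such that
\[
|W-P_{x_0}|\le C\varepsilon|x-x_0|^{2+\alpha}\qquad\text{in }B_{1/4}(x_0).
\]
Hence $D^2W\le CI$ and $D_y^2W(x_0)=A_{x_0}$. The equation gives the lower bound for $D^2W$. Comparing horizontal second differences of $P_{x_0}$ and $P_{x_1}$ at scale $|x_0-x_1|$, we get $|A_{x_0}-A_{x_1}|\le C\varepsilon|x_0-x_1|^\alpha$.
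\end{proof}

\subsection{Blow-ups and regular points}

Let $W$ be a strictly convex solution of \eqref{eq:F}. To study it at a point $x_0$, we move $x_0$ to the origin and subtract the tangent plane. The sections at $x_0$ are then $S_t=\{W<t\}$. A \emph{rescaling} of height $t$ is a function $t^{-1}W(Tx)$, where
\[
T(y,z)=(T_0y+za,\ rz),\qquad r>0,\qquad |\det T|=t^{n/2}.
\]
Its right-hand side is $F\circ T$.

We use the following standard facts \cite{C90,C91,Fig}. One can choose $T$ so that $B_c\subset T^{-1}S_t\subset B_C$; the triangular form is arranged by an orthogonal factor. We then call the rescaling \emph{normalized}. Normalized solutions have a universal interior $C^{1,\alpha_0}$ bound and a universal modulus of strict convexity. Entire solutions are strictly convex and grow superlinearly.

Let $\cW$ be the class of entire convex solutions of $\det D^2W=\varphi(z)$, over all $\lambda\le\varphi\le\Lambda$. A \emph{blow-up} of $W$ at $x_0$ is a locally uniform limit of rescalings with $t\to0$. Along such a sequence $T\to0$, so the horizontal H\"older constant of $F\circ T$ tends to zero. Consequently, blow-ups exist and belong to $\cW$, and their right-hand sides are weak$^*$ limits of $F(0,rz)$. By a diagonal argument, a blow-up of a blow-up at the origin is again a blow-up.

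Each $W\in\cW$ is a locally uniform limit of smooth solutions $W^k$ of $\det D^2W^k=\varphi_k(z)$ on balls exhausting $\R^n$. Here $\lambda\le\varphi_k\le\Lambda$ and $\varphi_k\to\varphi$ in $L^1_{\rm loc}$. Pogorelov's estimate applies in any direction along which the right-hand side is constant; see \cite{DS,S14}. So if $T$ normalizes $S_t$, then for large $k$,
\begin{equation}\label{eq:pog}
T_0^\top D_y^2W^k\,T_0\le Ct\,I\qquad\text{in }S_t,
\end{equation}
and the same holds for $W$. We measure the degeneracy at $x_0$ by
\[
\kappa(t)=t^{-(n-1)/2}\,\mathcal H^{n-1}(S_t\cap\{z=0\}),
\]
which is comparable to $t^{-(n-1)/2}|\det T_0|$. From \eqref{eq:pog},
\begin{equation}\label{eq:kappa}
\det D_y^2W^k\le C\kappa(t)^{-2}\ \text{ in }S_t,\qquad\quad \kappa(t')\ge c\,\kappa(t)\ \text{ for }t'\le t .
\end{equation}

Note also that if $W\in\cW$ has constant horizontal Hessian $A$, then $W$ is a profile. Indeed, $W=\frac12y\cdot Ay+\beta(z)\cdot y+\beta_0(z)$. Convexity in $z$ for every $y$ forces $\beta$ to be affine, and the equation determines $\beta_0''$.

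\begin{Lemma}\label{lem:nondeg}
If $W\in\cW$ and $\kappa(t)$ stays bounded as $t\to0$, then some blow-up of $W$ at $x_0$ is a profile.
\end{Lemma}

\begin{proof}
We use second differences, as in \cite{CL}. Fix a horizontal unit vector $e$, and let $m(t)=\operatorname{ess\,sup}_{S_t}W_{ee}$. This is finite by \eqref{eq:pog}, and it has a limit $m_0$ as $t\to0$.

The second difference quotients of $W^k$ in the direction $e$ are subsolutions of the linearized equation. Apply the weak Harnack inequality of Caffarelli--Guti\'errez \cite{CG,Le} to their supremum over a larger section minus the quotient itself. Let $k\to\infty$, and then let the step tend to zero. For some universal $p_0,C>0$, we obtain
\[
\Bigl(\frac1{|S_t|}\int_{S_t}\bigl(m(Ct)-W_{ee}\bigr)^{p_0}\Bigr)^{1/p_0}\le C\bigl(m(Ct)-m(t)\bigr).
\]
The right-hand side tends to zero. Hence $W_{ee}\circ T\to m_0$ boundedly and locally in measure, where $T$ normalizes $S_t$.

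By \eqref{eq:pog}, the slice $S_t\cap\{z=0\}$ contains a ball of radius $c\sqrt t$, with $c$ depending on $W$. Since $\kappa$ is bounded, $t^{-1/2}T_0$ subconverges to an invertible matrix. The corresponding blow-up has constant horizontal Hessian.
\end{proof}

We call $x_0$ \emph{regular} if $W$ is $C^{1,1}$ near $x_0$, and \emph{singular} otherwise.

\begin{Lemma}\label{lem:regular}
Let $W$ be a strictly convex solution of \eqref{eq:F}.
\begin{enumerate}
\item[(a)] The point $x_0$ is regular if and only if some blow-up at $x_0$ is a profile. In particular, $x_0$ is regular if some blow-up is regular at the origin.
\item[(b)] Let $W_j\to W$ locally uniformly, where the $W_j$ solve \eqref{eq:F} with the same $\lambda,\Lambda,L,\alpha$, and $F_j(y,\cdot)\rightharpoonup^*F(y,\cdot)$ for each $y$. If $x_0$ is regular for $W$, then $W_j$ is bounded in $C^{1,1}$ and $D_y^2W_j$ is bounded in $C^\alpha$ on a fixed neighborhood of $x_0$, for large $j$.
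\end{enumerate}
\end{Lemma}

\begin{proof}
At a regular point, the rescalings with $T=\sqrt t\,I$ subconverge to a blow-up comparable to $|x|^2$. By Lemma~\ref{lem:nondeg}, a further blow-up is a profile.

Conversely, suppose that some blow-up is a profile. Weak$^*$ convergence of $\varphi$ implies locally uniform convergence of $\Phi$ in \eqref{eq:profile}. So some rescaling of $W$ satisfies the hypotheses of Proposition~\ref{prop:flat} with $\varepsilon=\varepsilon_0/2$ and $\varphi(z)=F(0,rz)$. For large $j$, the same rescaling of $W_j$ satisfies them with $\varepsilon=\varepsilon_0$ and $\varphi(z)=F_j(0,rz)$. This proves (a) and (b).
\end{proof}

\subsection{Jump discontinuities}

\begin{Proposition}\label{prop:jump}
Let $W$ be a strictly convex solution of \eqref{eq:F}. If $F(y_0,\cdot)$ has one-sided means at $z_0$, then $(y_0,z_0)$ is regular.
\end{Proposition}

\begin{proof}
By Lemma~\ref{lem:regular}(a), we may replace $W$ by a blow-up. Then $W\in\cW$, and $\varphi$ is constant on each of $\{z>0\}$ and $\{z<0\}$. The Legendre transform $v=W^*$ satisfies \eqref{eq:weighted} with $f=1$ and $G(y,z)=\varphi(z)$.

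Here $M=V$, so $Q=(RR')^n$. Theorem~\ref{thm:mono} therefore says that $V^{2/n}$ is concave. Since $\Lambda^{-1}\le\det D^2v\le\lambda^{-1}$, the volume $V(s)$ is comparable to $s^{n/2}$. It follows that $s^{-n/2}V(s)$ has a limit $V_0\in(0,\infty)$ as $s\to0$.

A rescaling of $W$ of height $t$ leaves $\varphi$ unchanged and replaces $V(s)$ by $t^{-n/2}V(ts)$. So any blow-up $W_0$ of $W$ has $V(s)=V_0s^{n/2}$, and its $Q$ is constant. By the equality case of Theorem~\ref{thm:mono}, $W_0^*$ is homogeneous of degree two, and hence so is $W_0$. Then $\kappa$ is constant for $W_0$. Lemmas~\ref{lem:nondeg} and~\ref{lem:regular}(a) finish the proof.
\end{proof}

\subsection{Three dimensions}

\begin{Proposition}\label{prop:three}
If $n\le3$, then strictly convex solutions of \eqref{eq:F} have no singular points.
\end{Proposition}

\begin{proof}
By Lemma~\ref{lem:regular}(a), we may assume that $W\in\cW$. If $n=2$, we add half the square of a new horizontal variable. So let $n=3$.

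\emph{Step 1: degeneracy at singular points.} We claim that there is a universal $\tau\in(0,1)$ such that $\kappa(\tau t)\ge2\kappa(t)$ at every singular point, for every $t>0$.

The ratio $\kappa(\tau t)/\kappa(t)$ is invariant under rescaling. If the claim fails, there are normalized $W_j\in\cW$, singular at $0$, with $\kappa_j(1/j)<2\kappa_j(1)$. By \eqref{eq:kappa}, $\kappa_j\le C$ on $[1/j,1]$. A subsequential limit then has $\kappa\le C$ on $(0,1]$, so it is regular at $0$ by Lemmas~\ref{lem:nondeg} and~\ref{lem:regular}(a). This contradicts Lemma~\ref{lem:regular}(b).

Iterating the claim, we find $\nu>0$ such that, uniformly on compact sets of singular points,
\begin{equation}\label{eq:power}
\kappa(t)^2\ge ct^{-\nu}\qquad\text{for }0<t\le1 .
\end{equation}

\emph{Step 2: an energy estimate.} In the rest of the proof, constants may depend on $W$ and on a compact set, but not on $k$. The map $\Psi(y,z)=(D_yW,z)$ is a homeomorphism of $\R^3$. The corresponding maps for $W^k$ converge to $\Psi$ locally uniformly, and their inverses converge to $\Psi^{-1}$. In the coordinates $(p,z)=(D_yW^k,z)$, put
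\[
v=p\cdot y-W^k,\qquad H=D_p^2v=(D_y^2W^k)^{-1},\qquad J=\det H .
\]
The equation becomes
\begin{equation}\label{eq:PLT}
v_{zz}+\varphi_kJ=0 .
\end{equation}
The operator $\mathcal L_k=(D^2W^k)^{-1}:D^2$ annihilates $p$ and $z$. In the new coordinates it is
\[
\mathcal L_k=H^{-1}:D_p^2+(\varphi_kJ)^{-1}\partial_{zz}.
\]
Since $J^{1/2}$ is a concave function of $H$, and $H_{zz}=-\varphi_kD_p^2J$, we have
\[
(J^{1/2})_{zz}\le-\tfrac12\varphi_kJ^{1/2}\,H^{-1}:D_p^2J,\qquad D_p^2(J^{1/2})\le\tfrac12J^{-1/2}D_p^2J .
\]
Thus $\mathcal L_kJ^{1/2}\le0$.

The matrix $U=\cof D^2W^k$ is divergence free. Testing the last inequality against $\eta^2J^{-1/2}$, with a cutoff $\eta(x)$, gives
\[
\int\eta^2\,U(D\log J,D\log J)\ud x\le C\int_{\operatorname{supp}\eta}\det(I+D^2W^k)\ud x\le C .
\]
For any function $\zeta$,
\[
U(D\zeta,D\zeta)\ud x=\bigl(\varphi_k\cof H(D_p\zeta,D_p\zeta)+\zeta_z^2\bigr)\ud p\ud z .
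\]
By \eqref{eq:pog}, $H\ge cI$ locally. Also $J\ud p\ud z=\mathrm dx$. Hence $\log J$ is bounded in $H^1_{\rm loc}$ in the variables $(p,z)$. Let $\sigma$ be a weak subsequential limit.

\emph{Step 3: there is no singular continuum.} Suppose that $\Gamma$ is a compact connected set of singular points with more than one element. By convexity in $y$ and the local Lipschitz bound for $W$, the set $\Psi^{-1}(B_r(\Psi(x_0)))$ lies in the section of height $Cr$ at $x_0$, for $x_0\in\Gamma$ and small $r$. Therefore \eqref{eq:kappa} and \eqref{eq:power} give
\[
\sigma\ge\nu\log\frac1{\operatorname{dist}(\cdot,\Psi(\Gamma))}-C\qquad\text{a.e. near }\Psi(\Gamma).
\]
Some coordinate takes an interval of values on $\Psi(\Gamma)$. By Fubini's theorem, there is a plane meeting $\Psi(\Gamma)$ on which $\sigma\in H^1_{\rm loc}$ and this inequality holds almost everywhere. Then $e^{2\sigma/\nu}$ is not locally integrable on that plane. This contradicts Trudinger's inequality.

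\emph{Step 4: removing the remaining points.} Suppose that $x_0$ is singular. The singular points in $\overline{B_1(x_0)}$ form a compact set, which is totally disconnected by Step 3. So $x_0$ has a bounded open neighborhood $O$ whose boundary consists of regular points. By Lemma~\ref{lem:regular}(b), $H\le CI$ on $\partial O$ for large $k$.

We claim that the same bound holds in $O$. Otherwise, for small $\varepsilon>0$, the maximum of $v_{ee}+\varepsilon z^2$ over $\overline O$ and over unit vectors $e\in\R^2$ is attained at an interior point. Rotate so that $e=e_1$. At that point,
\[
v_{12}=v_{111}=v_{112}=0,\qquad v_{1111}\le0,\qquad v_{1122}\le0,\qquad v_{11zz}\le-2\varepsilon .
\]
Since $J=v_{11}v_{22}-v_{12}^2$, we get $J_{11}=v_{22}v_{1111}+v_{11}v_{1122}\le0$. Then \eqref{eq:PLT} gives $v_{11zz}\ge0$, a contradiction.

Letting $k\to\infty$, we obtain $D_y^2W\ge cI$ in $O$. So $\kappa$ is bounded at $x_0$ as $t\to0$, contrary to \eqref{eq:power}.
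\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:liouville}}]
As $t\to\infty$, the normalized rescalings of $W$ at $0$ subconverge to some $W_\infty\in\cW$. If $n\ge4$, the hypothesis makes the right-hand side of $W_\infty$ constant on each side of $\{z=0\}$. So in all cases $W_\infty$ is regular at $0$, by Proposition~\ref{prop:jump} or~\ref{prop:three}.

By Lemma~\ref{lem:regular}(a) and a diagonal argument, there are rescalings $t_j^{-1}W(T_jx)$ with $t_j\to\infty$ that converge to a profile. Proposition~\ref{prop:flat} gives
\[
D_y^2W(x)\le(1+o(1))\,D_y^2W(x')\qquad\text{for all }x,x'\in T_jB_{1/2}.
\]
These sets contain $S_{ct_j}$, so they exhaust $\R^n$. Hence $D_y^2W$ is constant, and $W$ is a profile.
\end{proof}

\section{Regularity at positive levels}\label{sec:levels}

\subsection{The hodograph transform}\label{sec:hodograph}

Let $u$ solve \eqref{eq:main} and let $x_0\ne0$. Since $u$ is strictly convex and $C^{1,\alpha_0}$, we can rotate so that $u_n(x_0)>0$. As in \cite{MS}, define $W$ locally by $u(y,-W(y,z))=z$. The graphs of $u$ and $W$ differ by an isometry, and comparing their Gauss curvature measures gives
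\begin{equation}\label{eq:hodograph}
\det D^2W=f(z)\,|W_z|^{n+2}
\end{equation}
in the Alexandrov sense. The function $W$ is strictly convex and $C^{1,\alpha_0}$, and $W_z\neq0$. So \eqref{eq:hodograph} has the form \eqref{eq:F}, with other constants. Moreover, $u$ is $C^{1,1}$ near $x_0$ exactly when $W$ is $C^{1,1}$ near the corresponding point.

\begin{Proposition}\label{prop:levels}
Let $x_0\neq0$. If $n\le3$, or if $f$ has one-sided means at $u(x_0)$, then $u$ is $C^{1,1}$ near $x_0$.
\end{Proposition}

\begin{proof}
Apply Proposition~\ref{prop:three} or~\ref{prop:jump} to \eqref{eq:hodograph}.
\end{proof}

We also need a compactness statement. Suppose that solutions $u_j$ of $\det D^2u_j=f_j(u_j)$ satisfy \eqref{eq:main} on $\{u_j<1\}$, with our normalization. Along a subsequence, $u_j\to u$ in $C^1_{\rm loc}$ and $f_j\rightharpoonup^*f$. Passing to the limit in \eqref{eq:hodograph} shows that $\det D^2u=f(u)$. Lemma~\ref{lem:regular}(b) and the Arzel\`a--Ascoli theorem then give the following.

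\begin{Lemma}\label{lem:stable}
If the limit $u$ is $C^{1,1}$ near $x_0\ne0$, then the $u_j$ are uniformly $C^{1,1}$ near $x_0$ for large $j$. The second fundamental forms of their level sets are continuous there and converge uniformly to those of $u$.
\end{Lemma}

\subsection{Analyticity of the level sets}

Suppose that $u$ is $C^{1,1}$ near $\partial K_{s_*}$. Then $u$ is uniformly convex there, so $X(\theta,s)$ and $w$ are Lipschitz. Thus $h\in W^{2,\infty}$ on a strip $\Sn\times(a,b)$ with $a<s_*<b$. By Lemma~\ref{lem:stable}, the spherical Hessian $\nabla^2h$ is continuous. Equation \eqref{eq:support} reads
\begin{equation}\label{eq:h}
h_{ss}+f(s)\,h_s^{n+2}\det(\nabla^2h+hI)=0\quad\text{a.e.},\qquad \nabla^2h+hI>0 .
\end{equation}

\begin{Lemma}\label{lem:analytic}
In this situation, $\partial K_{s_*}$ is real analytic.
\end{Lemma}

\begin{proof}
The linearization of \eqref{eq:h} is $\mathcal A=\partial_{ss}+f(s)a^{ij}\nabla_{ij}$ plus bounded lower-order terms, where $(a^{ij})$ is continuous and positive definite. Kim--Krylov \cite{KK} established the $W^{2,p}$ theory, $2<p<\infty$, for uniformly elliptic operators whose coefficients are measurable in one variable and VMO in the others. It gives interior estimates for $\mathcal A$. By odd reflection, it also gives the Fredholm alternative for the Dirichlet problem on a strip.

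Let $Z$ denote any rotation field on $\Sn$. Equation \eqref{eq:h} is invariant under rotations. So difference quotients of $h$ along $Z$ solve linear equations of the same type, and $Zh\in W^{2,p}_{\rm loc}$ for all $p$. When we differentiate $k+1$ times, the error terms involve only $f$, at most $k+2$ angular derivatives of $h$, and at most $k$ angular derivatives of $h_s$. By induction, all angular derivatives of $h$ lie in $W^{2,p}_{\rm loc}$ for all $p$.

We now use the parameter trick of Angenent \cite{Ang}. Shrink the strip so that these bounds hold up to its boundary and $\mathcal A$ satisfies the maximum principle. Fix $p>n$ and set
\[
\mathcal X=\{k:\ k,Zk\in W^{2,p}\text{ for all }Z\},\qquad \mathcal Y=\{k:\ k,Zk\in L^p\text{ for all }Z\}.
\]
The coefficients of $\mathcal A$ are Lipschitz in $\theta$. Hence $\mathcal A$ maps the functions in $\mathcal X$ with zero boundary values isomorphically onto $\mathcal Y$.

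Choose $\chi\in C_c^\infty(a,b)$ with $\chi(s_*)=1$. For a skew-symmetric matrix $\omega$ with rotation field $Z_\omega$, the function $k=h^\omega(\theta,s)=h(e^{\chi(s)\omega}\theta,s)$ has the same boundary values as $h$, and solves
\[
(\partial_s-\chi'Z_\omega)^2k+f(s)\bigl((\partial_s-\chi'Z_\omega)k\bigr)^{n+2}\det(\nabla^2k+kI)=0 .
\]
For $k\in\mathcal X$, both $k_s$ and $\nabla^2k$ lie in the algebra $W^{1,p}$. So the left-hand side is a continuous polynomial map of $(\omega,k)$ into $\mathcal Y$. Its derivative in $k$ at $(0,h)$ is $\mathcal A$. By the analytic implicit function theorem, the continuous map $\omega\mapsto h^\omega\in\mathcal X$ is analytic near $0$. In particular, $h(e^\omega\theta,s_*)$ is analytic in $\omega$ for each $\theta$. Thus $h(\cdot,s_*)$ is analytic, and so is the embedding $X=h\theta+\nabla h$.
\end{proof}

\section{Asymptotics near the minimum}\label{sec:min}

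We apply Section~\ref{sec:mono} to $u$, with $G=1$. If $T$ is linear and $|\det T|=s^{n/2}$, then $\tilde u=s^{-1}u\circ T$ solves an equation of the same form, and $Q[\tilde u](t)=Q[u](st)$. When $T$ normalizes $K_s$, the gradient of $\tilde u$ is comparable to $1$ on $\{\tilde u=1/2\}$. Hence $Q$, $s^{-n/2}M$ and $sM'/M$ lie between universal positive constants for $s\le1/2$.

\subsection{Almost round level sets}

\begin{Lemma}\label{lem:round}
For each $\eta>0$ there are $s_1,C_1>0$, depending only on $\eta,n,\lambda,\Lambda$, with the following property. For $s\le s_1$, there is $T_s$ with $|\det T_s|=s^{n/2}$ such that $\tilde u=s^{-1}u\circ T_s$ satisfies $D^2\tilde u\le C_1I$ in $\{1/2<\tilde u<2\}$, and
\[
\|\tilde h(\cdot,1)-r_1\|_{C^2(\Sn)}+\|\tilde w(\cdot,1)-r_2\|_{C^0(\Sn)}\le\eta
\]
for some numbers $r_1,r_2$ between universal positive constants.
\end{Lemma}

\begin{proof}
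Otherwise, take counterexamples $u_j$ with $s_j\le1/j$ and $C_1=j$. Their normalized rescalings subconverge to an entire solution $u_\infty$ of an equation of the same form.

This limit is radial after a change of variables in $SL(n)$, as noted in \cite[Remark~3.5]{JMSTX}. We recall the reason. The function $Q[u_\infty]$ is monotone and bounded, so it has limits at $0$ and at $\infty$. These are the constant values of $Q$ on limits of normalized rescalings of $u_\infty$. By the equality case, both equal $|B_1|^2$. So $Q[u_\infty]$ is constant, and the equality case applies to $u_\infty$ itself.

A radial solution satisfies $u'(r)^n=n\int_0^r t^{n-1}f(u(t))\ud t$, so it is $C^{1,1}$. Lemma~\ref{lem:stable} now gives a contradiction for large $j$.
\end{proof}

In particular, $Q(0^+)=|B_1|^2$. So the deficit
\[
\mathcal D(s)=\log\frac{|B_1|^2}{Q(s)}
\]
is nonnegative and nondecreasing.

\subsection{Decay of the deficit}

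\begin{Proposition}\label{prop:decay}
There are universal $s_1,\gamma,C>0$ such that $\mathcal D(s)\le Cs^{2\gamma}$ for $s\le s_1$.
\end{Proposition}

\begin{proof}
Fix a small universal $\eta$, and take $s_1$ from Lemma~\ref{lem:round}. Then $h\in W^{2,\infty}_{\rm loc}(\Sn\times(0,s_1))$ and $\rho=\det(\nabla^2h+hI)$. Let $B=\cof(\nabla^2h+hI)$, which is weakly divergence free. The identity
\[
V''=\int_{\Sn}\bigl(h_{ss}\rho+w^2\tr B-B(\nabla w,\nabla w)\bigr)\ud\theta
\]
holds for smooth $h$, and hence almost everywhere by approximation. So $\mathcal D$ is locally Lipschitz, and \eqref{eq:pi} gives
\begin{equation}\label{eq:exact}
\mathcal D'=\frac{M'}M\,\mathcal I+\frac n{V'}\,\mathcal B(w)\qquad\text{for a.e. }s,
\end{equation}
where
\[
\mathcal B(\zeta)=\int_{\Sn}\bigl(B(\nabla\zeta,\nabla\zeta)-\zeta^2\tr B\bigr)\ud\theta+\frac{n-1}{nV}\Bigl(\int_{\Sn}\zeta\rho\ud\theta\Bigr)^2 .
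\]
Integration by parts shows that $h$ and all linear functions lie in the kernel of the associated bilinear form.

It suffices to prove that $\mathcal D\le Cs\mathcal D'$ almost everywhere. The right-hand side of \eqref{eq:exact} varies continuously under linear changes of variables, so a single null set of heights serves for all such changes. We may therefore rescale to $s=1$ and assume that $h$ and $w$ are as in Lemma~\ref{lem:round}.

As in \cite{JMSTX}, we put $K_1$ in minimal mean width position, which means that $h$ has no spherical harmonics of degree two. By the implicit function theorem, this requires a change of variables $e^S$ with $S$ symmetric, trace free, and of size $O(\eta)$.

Now regard $\mathcal D$, $\mathcal I$ and $\mathcal B(w)$ as functionals of the pair $(h,w)$. They do not change when a linear function is added to $h$. Multiplying $h$ or $w$ by a constant comparable to $1$ leaves $\mathcal D$ and $\mathcal I$ unchanged, and changes $\mathcal B(w)$ by a bounded factor. Using these operations, we arrange that
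\[
h=1+\psi,\qquad w=h+\xi,\qquad \|\psi\|_{C^2}+\|\xi\|_{C^0}\le C\eta,
\]
where $\psi$ has no harmonics of degree $0$ or $2$, and $\xi$ has none of degree $0$ or $1$.

We have $B=I+O(\eta)$, and the eigenvalues of $-\Delta$ in degrees $\ge2$ are at least $2n>n-1$. Therefore
\begin{equation}\label{eq:xi}
\mathcal B(w)=\mathcal B(\xi)\ge c\|\xi\|_{H^1}^2 .
\end{equation}
By the definition of $\mathcal I$, the function $\rho w^{n+1}$ is within $C\mathcal I^{1/2}$ of a constant in $L^2$. On the other hand,
\[
\rho w^{n+1}=1+(\Delta+2n)\psi+O\bigl(|\xi|+\eta|\psi|+\eta|\nabla^2\psi|\bigr).
\]
The function $(\Delta+2n)\psi$ has mean zero, and its $L^2$ norm is at least $c\|\psi\|_{H^2}$. For small $\eta$, these facts and \eqref{eq:xi} give
\begin{equation}\label{eq:psi}
\|\psi\|_{H^2}^2\le C\bigl(\mathcal I+\mathcal B(w)\bigr)\le C\mathcal D'(1).
\end{equation}
Finally, H\"older's inequality gives
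\[
Q=\frac{\int w^{-n}\,\bigl(\int w\rho\bigr)^n}{n^{n+1}V^{n-1}}\ge\frac{\bigl(\int\rho^{n/(n+1)}\bigr)^{n+1}}{n^{n+1}V^{n-1}}\ge|B_1|^2\bigl(1-C\|\psi\|_{H^2}^2\bigr).
\]
In the last step, the terms linear in $\psi$ vanish because $\psi$ has mean zero. Together with \eqref{eq:psi}, this proves $\mathcal D(1)\le C\mathcal D'(1)$.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:main} and~\ref{thm:general}}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:general}}]
By \eqref{eq:pi}, $\|\pi_s\|_{L^1(\Sn)}\le C\mathcal I^{1/2}/s$. By \eqref{eq:dissipation} and Proposition~\ref{prop:decay},
\[
\int_{s/2}^s\mathcal I^{1/2}\,\frac{\mathrm dt}t\le C\Bigl(\int_{s/2}^s\mathcal I\,\frac{\mathrm dt}t\Bigr)^{1/2}\le C\mathcal D(s)^{1/2}\le Cs^\gamma .
\]
Summing over dyadic intervals, we obtain
\begin{equation}\label{eq:cauchy}
\|\pi(\cdot,s')-\pi(\cdot,s)\|_{L^1}\le Cs^\gamma\qquad\text{for }0<s'<s\le s_1 .
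\end{equation}
Let $L_s$ be the dilate of $Du(K_s)$ with volume one. Its radial function is $(n\pi)^{1/n}$, so the left-hand side of \eqref{eq:cauchy} equals $|L_{s'}\triangle L_s|$. Choose a universal $s_0\le s_1$ with $Cs_0^\gamma\le1/2$. Then $L_{s_0}\subset B_C$, and hence
\[
|L_s\cap B_C|\ge\tfrac12\qquad\text{for all }s\le s_0 .
\]
By Lemma~\ref{lem:round}, $L_s$ lies in a fixed multiple of the ellipsoid $\sqrt s\,T_s^{-\top}B_1$, which has volume $|B_1|$. So the shortest axis of this ellipsoid is bounded below, and therefore all its axes are bounded above. Thus $s^{-1/2}T_s$ and its inverse are universally bounded. The Hessian bound in Lemma~\ref{lem:round} now gives $D^2u\le CI$ in $K_{s_0}$, and the equation gives the lower bound.

It follows that the functions $\pi(\cdot,s)$, $s<s_0$, are uniformly Lipschitz and uniformly positive. By \eqref{eq:cauchy} and interpolation, they converge uniformly to some $\pi_0$ at the rate $s^{\gamma/n}$. Integrating $h_s=(nM\pi)^{-1/n}$, we get
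\[
h(\theta,s)=r(s)\,\pi_0(\theta)^{-1/n}\bigl(1+O(s^{\gamma/n})\bigr),\qquad r(s)=\int_0^s(nM)^{-1/n}.
\]
Letting $\eta\to0$ in Lemma~\ref{lem:round} shows that $\pi_0^{-1/n}$ is the support function of an ellipsoid centered at $0$. After renaming $\gamma/n$ as $\gamma$, this proves (i).

Let $\Sigma$ be the set of $s\in(0,1)$ such that $u$ fails to be $C^{1,1}$ near some point of $\partial K_s$. This set is relatively closed, and it lies in $[s_0,1)$ by (i). Proposition~\ref{prop:levels} and Lemma~\ref{lem:analytic} give (ii). The set $\Sigma$ is null because $f$ has one-sided means at each of its Lebesgue points.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:main}}]
Under either hypothesis, Proposition~\ref{prop:levels} shows that $\Sigma=\emptyset$. So the first assertion follows from Theorem~\ref{thm:general}.

Let $n\le3$, and suppose that the Hessian estimate fails along a sequence $u_j$. By Theorem~\ref{thm:general}(i), it fails on $\{s_0\le u_j\le1/2\}$. Pass to a limit $u$ as in Section~\ref{sec:hodograph}. By the first assertion, $u$ is locally $C^{1,1}$. Lemma~\ref{lem:stable} and a finite covering of $\{s_0\le u\le1/2\}$ then give a uniform bound for $D^2u_j$ on these sets, which is a contradiction.
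\end{proof}

\begin{thebibliography}{99}
\small
\setlength{\itemsep}{0pt}

\bibitem{Ang} S.~B.~Angenent, \emph{Nonlinear analytic semiflows}, Proc. Roy. Soc. Edinburgh Sect. A \textbf{115} (1990), 91--107.

\bibitem{C90} L.~A.~Caffarelli, \emph{A localization property of viscosity solutions to the Monge--Amp\`ere equation and their strict convexity}, Ann. of Math. (2) \textbf{131} (1990), 129--134.

\bibitem{C91} L.~A.~Caffarelli, \emph{Some regularity properties of solutions of Monge Amp\`ere equation}, Comm. Pure Appl. Math. \textbf{44} (1991), 965--969.

\bibitem{CG} L.~A.~Caffarelli and C.~E.~Guti\'errez, \emph{Properties of the solutions of the linearized Monge--Amp\`ere equation}, Amer. J. Math. \textbf{119} (1997), 423--465.

\bibitem{CL} L.~A.~Caffarelli and Y.~Y.~Li, \emph{A Liouville theorem for solutions of the Monge--Amp\`ere equation with periodic data}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{21} (2004), 97--120.

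\bibitem{CNS} L.~A.~Caffarelli, L.~Nirenberg, and J.~Spruck, \emph{The Dirichlet problem for nonlinear second-order elliptic equations. I. Monge--Amp\`ere equation}, Comm. Pure Appl. Math. \textbf{37} (1984), 369--402.

\bibitem{CT} T.~C.~Collins and F.~Tong, \emph{Boundary regularity of optimal transport maps on convex domains}, arXiv:2507.05395 (2025).

\bibitem{DS} P.~Daskalopoulos and O.~Savin, \emph{On Monge--Amp\`ere equations with homogeneous right-hand sides}, Comm. Pure Appl. Math. \textbf{62} (2009), 639--676.

\bibitem{DFS} G.~De~Philippis, A.~Figalli, and O.~Savin, \emph{A note on interior $W^{2,1+\varepsilon}$ estimates for the Monge--Amp\`ere equation}, Math. Ann. \textbf{357} (2013), 11--22.

\bibitem{Fig} A.~Figalli, \emph{The Monge--Amp\`ere Equation and Its Applications}, European Mathematical Society, Z\"urich, 2017.

\bibitem{GT} D.~Gilbarg and N.~S.~Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, Springer, Berlin, 2001.

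\bibitem{HTW} G.~Huang, L.~Tang, and X.-J.~Wang, \emph{Regularity of free boundary for the Monge--Amp\`ere obstacle problem}, Duke Math. J. \textbf{173} (2024), 2259--2313.

\bibitem{JMSTX} T.~Jin, C.~Mooney, A.~Sen, X.~Tu, and J.~Xiong, \emph{Global classification and local asymptotics for a Monge--Amp\`ere obstacle problem}, arXiv preprint, November 2026.

\bibitem{JX} T.~Jin and J.~Xiong, \emph{A Liouville theorem for solutions of degenerate Monge--Amp\`ere equations}, Comm. Partial Differential Equations \textbf{39} (2014), 306--320.

\bibitem{KK} D.~Kim and N.~V.~Krylov, \emph{Elliptic differential equations with coefficients measurable with respect to one variable and VMO with respect to the others}, SIAM J. Math. Anal. \textbf{39} (2007), 489--506.

\bibitem{Le} N.~Q.~Le, \emph{Analysis of Monge--Amp\`ere Equations}, Graduate Studies in Mathematics \textbf{240}, American Mathematical Society, Providence, 2024.

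\bibitem{LL} Y.~Y.~Li and S.~Lu, \emph{Monge--Amp\`ere equation with bounded periodic data}, Anal. Theory Appl. \textbf{38} (2022), 128--147.

\bibitem{MS} C.~Mooney and A.~Sen, \emph{Regularity theory for the equation $\det(D^2u)=f(u)$ in two dimensions}, arXiv:2611.06978 (2026).

\bibitem{S05} O.~Savin, \emph{The obstacle problem for Monge Ampere equation}, Calc. Var. Partial Differential Equations \textbf{22} (2005), 303--320.

\bibitem{S07} O.~Savin, \emph{Small perturbation solutions for elliptic equations}, Comm. Partial Differential Equations \textbf{32} (2007), 557--578.

\bibitem{S14} O.~Savin, \emph{A localization theorem and boundary regularity for a class of degenerate Monge--Amp\`ere equations}, J. Differential Equations \textbf{256} (2014), 327--388.

\bibitem{Sch} T.~Schmidt, \emph{$W^{2,1+\varepsilon}$ estimates for the Monge--Amp\`ere equation}, Adv. Math. \textbf{240} (2013), 672--689.

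\bibitem{Wang} X.-J.~Wang, \emph{Some counterexamples to the regularity of Monge--Amp\`ere equations}, Proc. Amer. Math. Soc. \textbf{123} (1995), 841--845.

\end{thebibliography}
\end{document}
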